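\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\id}{id}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of cutoff for the cyclic adjacent transposition shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nam and Nestoridi showed that the cyclic adjacent transposition shuffle of $n$ cards has cutoff at $\frac{n^3}{2\pi^2}\log n$. We give an elementary proof, in which Sperner's theorem reduces the mixing of the deck to that of one card. The proof also gives a window of size $O(n^3)$ and allows arbitrary scanning directions.
\end{abstract}

\section{Introduction}

How much does the motion of one card tell us about the mixing of a whole deck? For shuffles made of adjacent transpositions, we show that it tells us enough to locate the cutoff. This leads to a short proof of the main theorem of Nam and Nestoridi \cite{NN}.

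Place $n\ge2$ cards at the positions $[n]=\{1,\dots,n\}$. To \emph{update} the edge $\{x,x+1\}$ is to toss a fair coin and, on heads, exchange the cards at its ends. A \emph{sweep} updates the $n-1$ edges in order, from left to right or from right to left. The cyclic adjacent transposition (CAT) shuffle performs one sweep after another, with independent uniform directions. Each update takes one unit of time.

Write $P^t_\xi$ for the law at time $t$ of the deck started from $\xi\in S_n$, and $\mu$ for the uniform measure. Set
\[
d(t)=\max_{\xi}\|P^t_\xi-\mu\|_{T.V.},\qquad t_{mix}(\varepsilon)=\min\{t: d(t)\le\varepsilon\}.
\]

\begin{theorem}\label{main}
There is a universal constant $c$ such that the CAT shuffle satisfies, for every $\varepsilon\in(0,1)$,
\begin{enumerate}
\item[\textnormal{(a)}] $t_{mix}(1-\varepsilon)\ge \frac{n^3}{2\pi^2}\left(\log n-\log\frac c\varepsilon\right)$ for all $n$;
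\item[\textnormal{(b)}] $t_{mix}(\varepsilon)\le \frac{n^3}{2\pi^2}\left(\log n+2\log\frac c\varepsilon\right)$ for all sufficiently large $n$.
\end{enumerate}
The same bounds hold when the directions of the sweeps form any fixed sequence.
\end{theorem}

Thus there is cutoff at $\frac{n^3}{2\pi^2}\log n$. This contains Theorem 1 of \cite{NN}, which has $c\log n$ in place of $c$ in (a) and an error $o(n^3\log n)$ in (b). The last assertion covers the single-directional CAT shuffle, for which cutoff was conjectured in \cite{NN}.

For adjacent transpositions at random edges, Wilson \cite{Wilson} found the sharp lower bound and an upper bound twice as large. Lacoin \cite{Lacoin} closed the gap using the censoring inequality of Peres and Winkler \cite{PW}, a three-phase censoring scheme, and Gaussian limits for a coarse-grained height function. The proof in \cite{NN} follows that scheme, and adds Brownian estimates for one card and an extension of Wilson's lemma.

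Recent papers prove cutoff for related chains by other methods, which may well adapt to the CAT shuffle. Defant \cite{Defant} treats random adjacent transpositions on a cycle by exposing the cards one at a time, estimating entropies and applying a log-Sobolev inequality. Hermon, Kozma and Salez \cite{HKS} treat exclusion processes through the octopus inequality. Jiang \cite{JiangR} combines that inequality with the representation theory of $S_n$ to find the window and profile of the Rudvalis shuffle, which is a sweep around a cycle.

The closest argument in outline is Jiang's proof for the overhand shuffle \cite{JiangO}. It bounds the effect of one transposition by the survival probability of a pair of cards. It then passes to the whole deck, at a cost of $n^{1/2+o(1)}$, by an $L^1$ inequality on $S_n$ derived recursively from spectral gap and log-Sobolev theorems.

The proof below uses no censoring, coarse-graining, limit theorem, representation theory or functional inequality on $S_n$. It quotes only the spectrum of a path and Sperner's theorem.

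\subsection{Proof outline}

We condition on the directions, so that the updated edges form a deterministic finite sequence. Call any such sequence a \emph{schedule}, and let $p(x,y)$ be the probability that it carries the card at position $x$ to position $y$. The upper bound rests on the following inequality.

\begin{theorem}\label{reduction}
There is a universal constant $C$ with the following property. If a schedule satisfies $|np(x,y)-1|\le\delta$ for all $x,y$, then the law of the final deck is within $C\delta\sqrt n+1/n$ of $\mu$ in total variation.
\end{theorem}

To prove it, we pass from the reversed deck to the ordered deck by $\lfloor n/2\rfloor$ transpositions, and follow the probability that the final deck lies in a given increasing set. Two observations control each transposition.
\begin{enumerate}
\item[(i)] Exchanging two cards at the start matters only if they never meet, which has probability $O(\delta)$.
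\item[(ii)] Even then, they typically end up surrounded by order $n$ disjoint pairs that did meet. The order within each such pair is a fair coin, and each of these coins outweighs the original exchange. By Sperner's theorem, the exchange is then decisive with probability $O(n^{-1/2})$.
\end{enumerate}
The lower bound follows from Chebyshev's inequality, with the variance controlled by negative correlation.

\subsection{Organization of the paper}

Two basic estimates are collected in \S\ref{secavg}, and part (a) of Theorem \ref{main} is proved in \S\ref{seclower}. We bound $\delta$ for a sequence of sweeps in \S\ref{secone}. Theorem \ref{reduction} and part (b) are proved in \S\ref{secupper}. Throughout, $C$ and the constants in $O(\cdot)$ are universal, and $C$ may change from line to line.

\section{Averaging along edges}\label{secavg}

A deck is a permutation sending each position to the label of its card. Fix a schedule $e_1,\dots,e_t$, and let $\Pp_\xi$ and $\E_\xi$ refer to the shuffle started from $\xi$. We write $\sigma$ for the final deck and $X_a=\sigma^{-1}(a)$ for the final position of card $a$. By relabeling, the law of $\sigma$ under $\Pp_{\tau\xi}$ is that of $\tau\sigma$ under $\Pp_\xi$. In particular, the distance from $\mu$ does not depend on the initial deck.

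Let $Q_e$ be the symmetric matrix that replaces the two coordinates of a vector on the edge $e$ by their average. Then $p=Q_{e_1}\cdots Q_{e_t}$. The next lemma gives discrete versions of the Karlin--McGregor determinant \cite{KM} and of Liggett's correlation inequality \cite[Chapter VIII]{Liggett}.

\begin{lemma}\label{corr}
For any initial deck and any $g,h:[n]\to\mathbb R$, the following hold.
\begin{enumerate}
\item[\textnormal{(a)}] For distinct cards $a,b$,
\[
\E[g(X_a)h(X_b)-h(X_a)g(X_b)]=\E g(X_a)\,\E h(X_b)-\E h(X_a)\,\E g(X_b).
\]
\item[\textnormal{(b)}] For a set $S$ of cards, $\E\prod_{a\in S}g(X_a)\le\prod_{a\in S}\E g(X_a)$, provided that $g\ge0$ or $|S|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on the length of the schedule, the empty schedule being trivial. Let $e=\{x,x+1\}$ be the last edge and $Y_a$ the position of card $a$ just before its update. Then $\E g(X_a)=\E (Q_eg)(Y_a)$. So it suffices to show that averaging over the last coin replaces $(g,h,X)$ by $(Q_eg,Q_eh,Y)$ on the left-hand side, with equality in (a) and as an upper bound in (b).

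If at most one of the cards involved lies on $e$, this holds by linearity. If two do, then both expressions in (a) vanish, and (b) follows from $g(x)g(x+1)\le\frac14(g(x)+g(x+1))^2$.
\end{proof}

The matrix of a sweep is either $M=Q_{\{n-1,n\}}\cdots Q_{\{1,2\}}$ or $M^{\mathsf T}$, and the reflection $x\mapsto n+1-x$ interchanges the two. We call them \emph{sweep matrices}. They are doubly stochastic. Let $\|\cdot\|$ be the Euclidean norm, and put
\[
\mathcal E(v)=\sum_{x=2}^n(v(x)-v(x-1))^2,\qquad \theta=\frac\pi n,\qquad
\lambda=(5-4\cos\theta)^{-1/2}=1-\theta^2+O(\theta^4).
\]
The following is a one-card analogue of the sweep inequality in \cite[\S3.3]{JiangR}.

\begin{lemma}\label{energy}
If $w$ is the image of $v$ under a sweep matrix, then $\|v\|^2\ge\|w\|^2+2\mathcal E(w)$. If moreover $v$ has mean zero, then $\|w\|\le\lambda\|v\|$.
\end{lemma}

\begin{proof}
By reflection we may take $w=Mv$. Performing the averages in turn gives
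\begin{equation}\label{rec}
w(1)=\frac{v(1)+v(2)}2,\qquad w(x)=\frac{w(x-1)+v(x+1)}2\quad(1<x<n),\qquad w(n)=w(n-1).
\end{equation}
For $1<x<n$, the average on $\{x,x+1\}$ lowers the squared norm by
\[
\tfrac12(v(x+1)-w(x-1))^2=2(w(x)-w(x-1))^2.
\]
The first average does not raise the norm, so summing proves the first claim.

The form $\mathcal E$ has eigenvectors $\cos(k\theta(x-\frac12))$ with eigenvalues $2-2\cos k\theta$, for $0\le k<n$. Hence $\mathcal E(w)\ge(2-2\cos\theta)\|w\|^2$ when $w$ has mean zero, and the second claim follows.
\end{proof}

\section{The lower bound}\label{seclower}

As in \cite{Wilson}, we test the deck against a cosine. Let
\[
\phi(x)=\cos\big(\theta(x-\tfrac12)\big),\qquad \Phi=\sum_{a\le n/2}\phi(X_a).
\]
Note that $\phi(n+1-x)=-\phi(x)$, so $\phi$ has mean zero.

\subsection{Mean and variance}

\begin{lemma}\label{moments}
There is a universal $n_0$ such that the following holds for $n\ge n_0$. Suppose the schedule consists of $s\le n^2\log n$ sweeps, possibly followed by an incomplete one. Then, under $\Pp_{\id}$, the mean of $\Phi$ is at least $n\lambda^s/4$ and its variance is at most $n/2$.
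\end{lemma}

\begin{proof}
The terms of $\Phi$ are bounded by $1$ in absolute value and have nonpositive covariances by Lemma \ref{corr}(b). This gives the variance bound.

For the mean, let $z=M\phi-\lambda\phi$. By \eqref{rec} and the identity $\phi(x+1)+\phi(x-1)=2\phi(x)\cos\theta$, for $1<x<n$ we have
\begin{align*}
2z(x)-z(x-1)&=2(\cos\theta-\lambda)\phi(x)-(1-\lambda)\phi(x-1)\\
&=\theta^2(\phi(x)-\phi(x-1))+O(\theta^4)=O(n^{-3}).
\end{align*}
Since $\lambda$, $\phi(1)$, $\phi(2)$, $-\phi(n-1)$ and $-\phi(n)$ all equal $1+O(n^{-2})$, both $z(1)$ and $z(n)-z(n-1)$ are $O(n^{-2})$. Therefore $z(x)=O(2^{-x}n^{-2}+n^{-3})$ for $x<n$, and $\|z\|=O(n^{-2})$. By reflection, the same norm bound holds with $M^{\mathsf T}$ in place of $M$.

Write $p=M_1\cdots M_sH$, where the $M_j$ are sweep matrices and $H$ comes from the incomplete sweep. During a sweep, a card moves at most one place backward, and it moves $k$ or more places forward with probability at most $2^{-k}$. Its mean absolute displacement is thus at most $2$, so $\|H\phi-\phi\|\le2\theta\sqrt n=O(1)$. Now
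\[
p\phi-\lambda^s\phi=M_1\cdots M_s(H\phi-\phi)+\sum_{j=1}^s\lambda^{s-j}M_1\cdots M_{j-1}(M_j\phi-\lambda\phi).
\]
The vectors in parentheses have mean zero, so Lemma \ref{energy} gives $\|p\phi-\lambda^s\phi\|\le C\lambda^s(1+s/n^2)$. By the Cauchy--Schwarz inequality,
\[
\E_{\id}\Phi=\sum_{a\le n/2}(p\phi)(a)=\lambda^s\Big(\frac n\pi+O(\sqrt n\log n)\Big),
\]
which is at least $n\lambda^s/4$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}, Part (a)}

Take $c>\max\{n_0,128\}$ and let $T=\frac{n^3}{2\pi^2}\log(\varepsilon n/c)$. We may assume $T>0$, so that $n\ge n_0$. Consider any time $t\le T$, and let $s=\lfloor t/(n-1)\rfloor\le n^2\log n$.

Under $\mu$, the statistic $\Phi$ has mean zero. Its variance is at most $n/2$, because distinct terms have covariance $-\|\phi\|^2/(n(n-1))$. By Lemma \ref{moments} and Chebyshev's inequality, the event $B=\{\Phi\ge n\lambda^s/8\}$ satisfies
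\[
\mu(B)\le\frac{32}{n\lambda^{2s}},\qquad \Pp_{\id}(B^c)\le\frac{32}{n\lambda^{2s}}
\]
for every choice of directions, and hence also for random directions. Since $\lambda^{-2}\le1+2\theta^2\le e^{2\theta^2}$, we have
\[
\lambda^{-2s}\le(\varepsilon n/c)^{n/(n-1)}\le 2\varepsilon n/c.
\]
Therefore $d(t)\ge1-128\varepsilon/c>1-\varepsilon$ for all $t\le T$. \qed

\section{Mixing of one card}\label{secone}

We turn Lemma \ref{energy} into a pointwise estimate by Nash's method; see \cite{DSC} for its general form.

\begin{lemma}\label{onecard}
If the schedule consists of $s\ge2n^2$ sweeps, then $|np(x,y)-1|\le C\lambda^s$ for all $x,y$.
\end{lemma}

\begin{proof}
Suppose $v\ne0$ has mean zero and $\|v\|_1\le2$. The function $v|v|$ changes sign, so its maximum modulus is at most the sum of its absolute increments. Thus
\[
\|v\|_\infty^2\le\sum_{x=2}^n\big(|v(x)|+|v(x-1)|\big)\,|v(x)-v(x-1)|\le2\|v\|\sqrt{\mathcal E(v)}.
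\]
Together with $\|v\|^2\le2\|v\|_\infty$, this gives $\mathcal E(v)\ge\|v\|^6/64$.

Apply sweep matrices successively to $u_x=\one_{\{x\}}-1/n$, and let $r_j\le1$ be the squared norm after $j$ of them. The mean stays zero and the $\ell^1$ norm stays at most $2$, so Lemma \ref{energy} gives $r_{j-1}\ge r_j(1+r_j^2/32)$. As long as $r_j>0$, it follows that
\[
r_j^{-2}-r_{j-1}^{-2}\ge\frac1{32+r_j^2}\ge\frac1{33}.
\]
Hence $r_{n^2}\le6/n$.

Write $p=UVW$, where $U$ and $W$ are each products of $n^2$ sweep matrices. Then $U^{\mathsf T}$ is also such a product, and Lemma \ref{energy} applied to the factors of $V$ gives
\[
\Big|p(x,y)-\frac1n\Big|=\big|\langle U^{\mathsf T}u_x,\,VWu_y\rangle\big|\le\frac6n\,\lambda^{s-2n^2}.
\]
Finally, $\lambda^{-2n^2}\le e^{2\pi^2}$.
\end{proof}

\section{The upper bound}\label{secupper}

Fix a schedule as in Theorem \ref{reduction}. We may assume $\delta\le1/2$, since otherwise that theorem is trivial.

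\subsection{Switching two cards}

A \emph{sorting move} exchanges two cards, not necessarily adjacent, of which the larger lies to the left. A set of decks is \emph{increasing} if it is closed under sorting moves. (These moves generate the Bruhat order.)

Two cards \emph{meet} at an update if they occupy the two ends of its edge. Cards that never meet keep their relative order. If $a$ and $b$ meet, to \emph{switch} them is to reverse the coin toss at their first meeting. This exchanges their trajectories from that update on, and changes no other trajectory. Switching is therefore a probability-preserving involution which turns $\sigma$ into $(a\,b)\sigma$, and switchings of disjoint pairs commute. This is the reflection device of \cite{KM}.

\begin{lemma}\label{switch}
Let $a<b$, and suppose $a$ lies to the left of $b$ in $\xi$. Let $\tau=(a\,b)$, and let $N$ be the event that $a$ and $b$ never meet. Then:
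\begin{enumerate}
\item[\textnormal{(a)}] $\Pp_\xi(\sigma\in A)-\Pp_{\tau\xi}(\sigma\in A)=\Pp_\xi(N,\ \sigma\in A,\ \tau\sigma\notin A)$ for every increasing set $A$;
\item[\textnormal{(b)}] $\Pp_\xi(N,\ X_a=x,\ X_b=y)\le4\delta/n^2$ for all $x,y$;
\item[\textnormal{(c)}] $\Pp_{\id}(\sigma=\xi)\ge\Pp_{\id}(\sigma=\tau\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any initial deck and any $B\subseteq S_n$, switching cancels the contribution of $N^c$, so
\begin{equation}\label{reflect}
\Pp(\sigma\in B)-\Pp(\tau\sigma\in B)=\Pp(N,\ \sigma\in B)-\Pp(N,\ \tau\sigma\in B).
\end{equation}
If we start from $\xi$ or from $\id$, then on $N$ the card $a$ lies to the left of $b$ in $\sigma$. Hence $\sigma$ arises from $\tau\sigma$ by a sorting move, and taking $B=A$ proves (a). For (c), start from $\id$ and take $B=\{\xi\}$; the last term of \eqref{reflect} then vanishes.

In (b) we may assume $x<y$. Take $B=\{X_a=x,\ X_b=y\}$, so that the last term vanishes again. By Lemma \ref{corr}(a) with $g=\one_{\{x\}}$ and $h=\one_{\{y\}}$, the left-hand side of \eqref{reflect} is at most $((1+\delta)^2-(1-\delta)^2)/n^2=4\delta/n^2$.
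\end{proof}

Part (c) is the monotonicity of the law found in \cite{Lacoin}. As in \cite{PW,Lacoin}, we use it to see that the set
\[
A=\{\xi:\Pp_{\id}(\sigma=\xi)\ge1/n!\},
\]
which attains the total variation distance, is increasing.

For $0\le i\le n/2$, let $\xi_i$ be obtained from $\id$ by reversing the cards in positions $i+1,\dots,n-i$. Thus $\xi_{\lfloor n/2\rfloor}=\id$, and every deck can be reached from the reversed deck $\xi_0$ by sorting moves. By Lemma \ref{switch}(a), the probability $\Pp_\xi(\sigma\in A)$ is smallest at $\xi=\xi_0$. Its average over $\xi$ is $\mu(A)$. The distance from $\mu$ is therefore
\begin{equation}\label{telescope}
\Pp_{\id}(\sigma\in A)-\mu(A)\le\sum_{1\le i\le n/2}\Delta_i,\qquad
\Delta_i:=\Pp_{\xi_i}(\sigma\in A)-\Pp_{\xi_{i-1}}(\sigma\in A).
\end{equation}

\subsection{The antichain estimate}

Fix $1\le i\le n/2$. Let $a=i$ and $b=n+1-i$, and define $\tau$ and $N$ as in Lemma \ref{switch}, so that $\xi_{i-1}=\tau\xi_i$. Call the $i-1$ cards with labels less than $a$ \emph{low}, and the $i-1$ cards with labels greater than $b$ \emph{high}. Let $L$ be the number of high cards that end to the left of $a$, and $R$ the number of low cards that end to the right of $b$.

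Sperner's theorem \cite{Sperner} states that a family of subsets of a $K$-element set, none containing another, has at most $\binom K{\lfloor K/2\rfloor}$ members. This number is at most $2^K/\sqrt{1+K}$. We apply the theorem in the manner of Erd\H{o}s's proof of the Littlewood--Offord inequality \cite{Erdos}.

\begin{lemma}\label{antichain}
We have
\[
\Delta_i\le\E_{\xi_i}\left[\one_N\sqrt{\frac{i}{(1+L)(1+R)}}\,\right].
\]
\end{lemma}

\begin{proof}
Fix a perfect matching between the low and the high cards. On $N$, call a matched pair \emph{free} if its two cards meet, one of them ends to the left of $a$, and the other ends to the right of $b$. Let $K$ be the number of free pairs.

Switching a free pair preserves both $N$ and the set of free pairs. Hence $N$ splits into classes of $2^K$ equally likely outcomes. Within a class, an outcome is specified by the set $S$ of free pairs whose low card ends on the left. Denote its final deck by $\sigma_S$.

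We claim that, among the sets $S$ with $\sigma_S\in A$ and $\tau\sigma_S\notin A$, none contains another. Suppose $S\subsetneq S'$ and $\sigma_S\in A$. Choose a pair $\{\alpha,\beta\}$ in $S'\setminus S$, with $\alpha<a<b<\beta$. In $\sigma_S$ these four cards appear in the order $\beta\,a\,b\,\alpha$. Apply to them the sorting moves
\[
\beta\,a\,b\,\alpha\ \to\ b\,a\,\beta\,\alpha\ \to\ b\,a\,\alpha\,\beta\ \to\ b\,\alpha\,a\,\beta\ \to\ \alpha\,b\,a\,\beta,
\]
and then sort each remaining pair of $S'\setminus S$. The result is $\tau\sigma_{S'}$, which therefore lies in $A$. This proves the claim. By Lemma \ref{switch}(a) and Sperner's theorem,
\begin{equation}\label{sperner}
\Delta_i\le\E_{\xi_i}\big[\one_N(1+K)^{-1/2}\big].
\end{equation}

Now choose the matching uniformly at random, independently of the coins. Let $J$ be the number of matched pairs that join a card counted by $R$ to a card counted by $L$. The cards of such a pair have changed their relative order, so they have met. Thus $K\ge J$ on $N$. Given the coins, $J$ is hypergeometric, and Vandermonde's identity shows that the conditional mean of $1/(1+J)$ is
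\[
\sum_{j\ge0}\frac{\binom Lj\binom{i-1-L}{R-j}}{(1+j)\binom{i-1}R}
=\sum_{j\ge0}\frac{\binom{L+1}{j+1}\binom{i-1-L}{R-j}}{(1+L)\binom{i-1}R}
\le\frac{\binom i{R+1}}{(1+L)\binom{i-1}R}=\frac i{(1+L)(1+R)}.
\]
Average \eqref{sperner} over the matching and apply Jensen's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{reduction}}

It remains to check that $L$ and $R$ are seldom small. Keep $i$ fixed and work under $\Pp_{\xi_i}$. Let $L_x$ count the high cards that end in the first $x$ positions, and $R_x$ the low cards that end in the last $x$ positions. Then $L=L_{X_a}$ and $R=R_{n+1-X_b}$.

Since $\delta\le1/2$, each card ends in the first $x$ positions with probability at least $x/(2n)$. Put $m=ix/n$. Lemma \ref{corr}(b) with $g=1-\frac12\one_{[1,x]}$ gives
\[
\E\,2^{-(1+L_x)}\le\frac12\Big(1-\frac x{4n}\Big)^{i-1}\le e^{-m/4}.
\]
By Markov's inequality, $\Pp(1+L_x<m/8)\le e^{-m/8}$, which is at most $n^{-4}$ when $m\ge32\log n$. The same holds for $R_x$. So, outside an event of probability at most $2n^{-3}$, both $(1+L_x)^{-1/2}$ and $(1+R_x)^{-1/2}$ are bounded for every $x$ by
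\[
f(x)=\sqrt{\frac{8n}{ix}}+\one_{\{ix<32n\log n\}}.
\]
Note that $\frac1n\sum_{x=1}^n f(x)\le6/\sqrt i+32(\log n)/i$. Lemma \ref{antichain} and Lemma \ref{switch}(b) now give
\[
\Delta_i\le\sqrt i\,\bigg(\frac{4\delta}{n^2}\sum_{x,y}f(x)f(n+1-y)+\frac2{n^3}\bigg)
\le C\delta\Big(\frac1{\sqrt i}+\frac{\log^2n}{i^{3/2}}\Big)+\frac2{n^2}.
\]
The sum over $i\le n/2$ is at most $C\delta\sqrt n+1/n$, and \eqref{telescope} completes the proof. \qed

\subsection{Proof of Theorem \ref{main}, Part (b)}

By Theorem \ref{reduction} and Lemma \ref{onecard}, for every fixed sequence of directions and every $s\ge2n^2$,
\[
d((n-1)s)\le C\sqrt n\,\lambda^s+\frac1n.
\]
Total variation distance is convex, so the same bound holds for random directions. Take
\[
s=\Big\lfloor\frac{n^2}{2\pi^2}\Big(\log n+2\log\frac c\varepsilon\Big)\Big\rfloor,
\]
which is at least $2n^2$ for large $n$. Since $\log\lambda=-\pi^2/n^2+O(n^{-4})$, we have $\sqrt n\,\lambda^s\to\varepsilon/c$ as $n\to\infty$. If $c\ge2C$, then $d((n-1)s)\le\varepsilon$ for all large $n$, and hence $t_{mix}(\varepsilon)\le ns$. \qed

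\end{document}
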